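\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\econ}{\textbf{Economic statement.}\ }
\newcommand{\formal}{\par\smallskip\textbf{Formal statement.}\ }

\title{\textbf{How Local Is Indispensability? Optimal Bounds for Bargaining over Coherent Agreements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A country is indispensable for a coherence target if the others cannot reach it by adding three-party checks among themselves. Uchiyama (2026) bounds the gap reachable without a country by combining its partner graph with global statistics of the remaining network. We replace these bounds by the best possible ones, for any set of absent countries, and determine when the global statistics can be dropped. If full cooperation yields a gap $\bar\gamma>1$, the partner graph and $\bar\gamma$ determine the reachable gap up to a factor depending only on $\bar\gamma$, and we find the exact range. If $\bar\gamma\le1$, a positive connectivity of the partner graph places no restriction on that gap. In every network, however, the neighbourhood of radius $r$ decides indispensability up to a margin of order $r^{-2}$, with an asymptotically optimal constant.

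\medskip
\noindent\textbf{Keywords:} multilateral agreements; higher-order networks; spectral gap; veto players.\\
\textbf{JEL codes:} D85, C71, C78.
\end{abstract}

\section{Introduction}

Imagine that one country stays away from a negotiation, while the others reconcile every triple of agreements that does not involve it. Its absence may cost nothing, or it may leave a contradiction that nobody can detect. How much of the network must one inspect to tell which?

\citet{uchiyama2026} measures the outcome by the \emph{coherence gap} and shows that the countries without which a target gap is out of reach take the whole surplus in patient bargaining. His Theorem~6 identifies such countries through their \emph{partner graphs}, which record the pairs of partners with which a country shares a check. That theorem leaves three things open. Its bounds are not known to be optimal. Its lower bound depends on the whole remaining network and can vanish when the true gap is positive, as it does for Japan and Kazakhstan in his data. And it treats one absent country, whose removal must leave the network connected. This paper resolves all three.

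\textbf{Optimal bounds.} In terms of the same statistics, we raise the lower bound and add a second upper bound, for any set of absent countries. A refined lower bound is positive whenever the gap is (Theorem~\ref{thm:range}). Every value between the two bounds is a limit of gaps of actual networks (Theorem~\ref{thm:sharp}).

\textbf{A threshold.} Let $\bar\gamma$ be the gap under full cooperation, $c$ the gap reachable without a given country, and $\lambda$ the algebraic connectivity of its partner graph. If $\bar\gamma>1$ and the country is not a cut vertex, then
\[
\frac{\lambda+\bar\gamma-\sqrt{(\lambda-\bar\gamma)^2+4\lambda}}{2}\ \le\ c\ \le\ \min\Big\{\bar\gamma,\ \frac{\bar\gamma\lambda}{\bar\gamma-1}\Big\},
\]
and both ends are optimal for all $\lambda$ and $\bar\gamma$. If $\bar\gamma\le1$, the possible values of $c$ are dense in $[0,\bar\gamma]$ for every $\lambda>0$. With $s$ absent countries the threshold is $s$ (Theorems~\ref{thm:threshold} and~\ref{thm:sharp}).

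\textbf{Locality in every network.} Below the threshold one has to look past the partners, but only a bounded distance. Testing the inconsistencies within distance $r$ of the absent countries decides indispensability up to a margin $\Lambda\tan^2\frac{\pi}{8r-2}$, where $\Lambda$ is at most three times the largest number of triangles on a nearby link (Theorem~\ref{thm:local}). No rule based on such a neighbourhood has an asymptotically smaller margin (Theorem~\ref{thm:radius}). The locality carries over to bargaining power (Corollary~\ref{cor:bargain}).

\textbf{Why earlier methods fall short.} The method of \citet{garland1973} needs all partner graphs to be well connected. \citet{shukla2018} compare the Hodge Laplacian gaps of a complex and a subcomplex, with a loss proportional to the number of missing triangles on a link, which here can be of the order of the country's degree.\footnote{\citet{bartmann2026} give recent comparisons of gaps across dimensions.} \citet{hege2024} and \citet{wittig2026} approximate spectra of finite-range operators from local patches, but they use all patches and assume Euclidean or doubling geometry. The Chebyshev bounds for Krylov methods \citep{kaniel1966,kuczynski1992} depend on the starting vector or on the dimension. Our bound uses a single neighbourhood and has none of these dependences.

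\textbf{What is new.} The model, and the splitting of an inconsistency into a part at the absent country and a part among the others, are Uchiyama's. One step of Theorem~\ref{thm:threshold} is the analogue of the vertex-deletion inequality of \citet{fiedler1973}. Obtaining locality from polynomial approximation of an inverse is an idea of \citet{demko1984}, and simulating weights by multiplicities is a familiar device \citep[compare][]{hayakawa2026}. To our knowledge the optimal bounds, the threshold, the locality theorem and the networks that show their sharpness are new.

\section{Framework: absent countries and their partners}\label{sec:framework}

Countries and links form a finite connected graph $G=(V,E)$ with at least one cycle. An \emph{adjustment} is a vector $z\in\R^E$, with $z_{ij}=-z_{ji}$. It is a \emph{gradient} if $z=d_0\phi$, that is, $z_{ij}=\phi_j-\phi_i$. The orthogonal complement of the gradients is the space $C$ of \emph{cycles}, or inconsistencies, and $\Pi$ is the orthogonal projection onto $C$. A triangle $\tau=ijk$ has the \emph{residual} $b_\tau^\top z=z_{ij}+z_{jk}+z_{ki}$, where $b_\tau\in C$. For a set $T$ of triangles, the \emph{checks}, define the \emph{energy} and the \emph{coherence gap} by
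\[
\En(z)=\sum_{\tau\in T}(b_\tau^\top z)^2,\qquad \Gamma(T)=\min_{z\in C,\ \|z\|=1}\En(z).
\]
Gradients have no residuals, so $\En(\Pi z)=\En(z)$.

\textbf{Indispensability.} Fix the existing checks $T$ and a nonempty set $S\subsetneq V$ of absent countries, and put $K=V\setminus S$. Let $c(S)$ be the gap once all triangles inside $K$ are added to $T$. Let $\bar\gamma\ge c(S)$ be the gap when every triangle of $G$ is checked. The set $S$ is \emph{indispensable} for a feasible target $t\in(0,\bar\gamma]$ if $c(S)<t$. We write $c(x)$ for $c(\{x\})$, and similarly for other quantities.

Let $s\ge1$ be an integer such that each link inside $K$ forms a triangle with at most $s$ members of $S$. The choice $s=|S|$ is always allowed.

\textbf{Partner connectivity.} Among the adjustments supported on links that meet $S$, let $\Ns$ be the subspace of gradients and $\Fs$ its orthogonal complement. Put
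\[
\lambda(S)=\min_{0\ne F\in\Fs}\frac{\En(F)}{\|F\|^2},\qquad
\hat\lambda(S)=\min_{0\ne F\in\Fs}\frac{\En(F)}{\|\Pi F\|^2}\ \ge\ \lambda(S).
\]
Only checks that meet $S$ enter these numerators. The \emph{partner graph} of a country $x$ has the neighbours of $x$ as vertices and an edge $jk$ for each check $xjk$. If $G-x$ is connected, $\Fs$ consists of the zero-sum vectors on the links out of $x$. Then $\lambda(x)$ is the second-smallest Laplacian eigenvalue of the partner graph. If $\Fs=\{0\}$, no triangle meets $S$ and $c(S)=\bar\gamma$; we set $\lambda(S)=\infty$ and exclude this case in Section~\ref{sec:partner}.

\textbf{The remaining countries.} Let $T'$ be $T$ together with any set of triangles inside $K$. Let $D_Sz$ and $D_Kz$ list the residuals of the checks of $T'$ that meet $S$ and that lie inside $K$, respectively. Let $C_K$ be the space of cycles supported on links inside $K$. If $C_K\neq\{0\}$, put
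\begin{equation}\label{eq:gm}
\gamma=\min_{0\neq w\in C_K}\frac{\|D_Kw\|^2}{\|w\|^2},\qquad
\mu=\min_{w\in C_K,\ D_Sw\ne0}\frac{\|D_Kw\|^2}{\|D_Sw\|^2},
\end{equation}
where an empty minimum is $\infty$. A triangle that meets $S$ has at most one link inside $K$. Hence
\begin{equation}\label{eq:s}
\|D_Sw\|^2\le s\|w\|^2\quad\text{for every $w$ supported on links inside $K$},
\end{equation}
whichever triangles are checked. In particular $\mu\ge\gamma/s$.

The checks of the absent countries also discipline the others. To count this, let $P_S$ be the orthogonal projection onto $D_S\Fs$. Define $\tilde\gamma\ge\gamma$ and $\tilde\mu\ge\mu$ as in \eqref{eq:gm}, with $\|D_Kw\|^2$ replaced by $\|D_Kw\|^2+\|(I-P_S)D_Sw\|^2$ and $D_Sw$ replaced by $P_SD_Sw$.

\section{When partner graphs decide}\label{sec:partner}

\subsection{The range of the gap}

For $\lambda\ge0$, $\gamma>0$ and $0<\mu\le\infty$, let $\rho(\lambda,\gamma,\mu)$ be the smaller root of
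\begin{equation}\label{eq:rho}
(\lambda-t)(\gamma-t)=\gamma t/\mu .
\end{equation}
It lies in $[0,\min\{\lambda,\gamma\}]$ and is positive if $\lambda>0$. Dividing \eqref{eq:rho} by $\gamma$ shows that it is nondecreasing in each argument.

\begin{theorem}[The gap without a set of countries]\label{thm:range}
\econ The gap is limited both by the absent countries' partner connectivity and by the coherence of the others. Once the checks of the absent countries are counted towards the second, these are the only two obstacles to a positive gap.
\formal Write $\hat\lambda=\hat\lambda(S)$. If $C_K=\{0\}$, then $\Gamma(T')=\hat\lambda$. Otherwise:
(a) If $\gamma>0$,
\[
\rho(\hat\lambda,\gamma,\mu)\ \le\ \Gamma(T')\ \le\ \min\{\hat\lambda,\ \gamma+\gamma/\mu\}.
\]
(b) If $\tilde\gamma=0$, then $\Gamma(T')=0$. If $\tilde\gamma>0$, the bounds in (a) hold with $\tilde\gamma,\tilde\mu$ in place of $\gamma,\mu$. This lower bound is at least that of (a), and it is positive whenever $\Gamma(T')>0$.
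\end{theorem}

For $S=\{x\}$ with $G-x$ connected, $\hat\lambda$, $\gamma$ and $\mu$ are the statistics $\hat\lambda_x$, $\gamma_{-x}$ and $\mu_x$ of \citet{uchiyama2026}. His lower bound uses a fourth statistic $\nu_x$, which we show to equal $\hat\lambda_x$ (Appendix~\ref{app:proofs}). The tighter pair of bounds in his Theorem~6 therefore reads
\[
\frac{\hat\lambda\gamma}{\hat\lambda+\gamma+\gamma/\mu}\ \le\ \Gamma(T')\ \le\ \hat\lambda .
\]
The left side is the product of the two roots of \eqref{eq:rho} divided by their sum. Whenever it is positive, it is strictly below $\rho$, by a factor of up to two. The upper bound $\gamma+\gamma/\mu$ and part (b) have no counterpart there.

\subsection{A threshold}

The statistics $\gamma$ and $\mu$ are global and differ from country to country. The next result replaces them by the single number $\bar\gamma$.

\begin{theorem}[Partner graphs decide above a threshold]\label{thm:threshold}
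\econ If full cooperation yields a gap larger than the number of absent countries, the gap reachable without them is comparable to the smaller of that gap and their partner connectivity. Nothing else about the network is needed.
\formal Let $\bar\gamma>s$ and $\lambda=\lambda(S)$. Then
\begin{equation}\label{eq:threshold}
\frac{\lambda+\bar\gamma-\sqrt{(\lambda-\bar\gamma)^2+4s\lambda}}{2}\ \le\ c(S)\ \le\ \min\Big\{\bar\gamma,\ \frac{\bar\gamma\lambda}{\bar\gamma-s}\Big\}.
\end{equation}
In particular, $\frac{\bar\gamma-s}{2\bar\gamma}\min\{\lambda,\bar\gamma\}\le c(S)\le\frac{\bar\gamma}{\bar\gamma-s}\min\{\lambda,\bar\gamma\}$.
\end{theorem}

\subsection{The bounds cannot be improved}

Call a vector of statistics \emph{attainable} if it is a limit of the corresponding vectors of networks in which $|S|=s$, the graph $G[K]$ is connected, and every triangle inside $K$ is checked. Attainable vectors form a closed set.

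\begin{theorem}[Optimality]\label{thm:sharp}
\econ Theorems~\ref{thm:range}(a) and~\ref{thm:threshold} extract all the information in their statistics. At or below the threshold, positive partner connectivity says nothing about the reachable gap.
\formal Fix an integer $s\ge1$ and $\lambda>0$.

(a) For $\gamma>0$ and $\gamma/s\le\mu<\infty$, the vector $(\lambda,\gamma,\mu,c)$ is attainable as $(\hat\lambda(S),\gamma,\mu,c(S))$ for every $c\in[\rho(\lambda,\gamma,\mu),\min\{\lambda,\gamma+\gamma/\mu\}]$.

(b) For $g>s$, the vector $(\lambda,g,c)$ is attainable as $(\lambda(S),\bar\gamma,c(S))$ for every $c$ between the bounds \eqref{eq:threshold} with $\bar\gamma=g$.

(c) For $0<g\le s$, it is attainable for every $c\in[0,g]$.
\end{theorem}

The treaty network studied by \citet{uchiyama2026} has $\bar\gamma=0.97$, just below the threshold for one country. Theorem~\ref{thm:threshold} does not apply to it, but Theorem~\ref{thm:range}(b) and the results that follow do.\footnote{The gaps he reports without Japan and without Kazakhstan are positive, so Theorem~\ref{thm:range}(b) gives a positive lower bound for both. We have not recomputed his tables.}

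\section{How far one must look}\label{sec:local}

For $r\ge1$, let $B_r$ be the subgraph induced by the countries within distance $r$ of $S$. With all triangles inside $K$ added to $T$, define the \emph{local gap}
\[
\Gamma_r(S)=\min\{\En(z):\ z\in C\text{ supported on }B_r,\ \|z\|=1\},
\]
and put $c_r(S)=\min\{\bar\gamma,\Gamma_r(S)\}$. The local gap depends only on $B_{r+1}$ and its checks.

Let $\Lambda\ge\bar\gamma$ be an upper bound for the energy of unit cycles on $B_{r+1}$ when all triangles are checked. If $B_{r+1}$ contains a cycle, any such upper bound is automatically at least $\bar\gamma$. By Cauchy--Schwarz, one may then take three times the largest number of triangles on a link of $B_{r+1}$.

\begin{theorem}[Indispensability is local]\label{thm:local}
\econ In any network, a test confined to distance $r$ decides whether a set of countries is indispensable for a feasible target, up to a margin of order $r^{-2}$. If their absence lowers the gap by a fixed amount, the error falls exponentially in $r$.
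\formal For every network, every $S$ and every $r\ge1$, write $c=c(S)$ and $c_r=c_r(S)$.

(a) $\displaystyle c_r-(\Lambda-c_r)\tan^2\frac{\pi}{8r-2}\ \le\ c\ \le\ c_r$.

(b) If $c\le\bar\gamma-\Delta$ with $\Delta>0$, then
\[
0\le\Gamma_r(S)-c\le\Lambda\Big(\cosh\big((4r-2)\sqrt{\Delta/\Lambda}\,\big)-1\Big)^{-2}.
\]
\end{theorem}

For a feasible target $t$, the test needs no global information. If $\Gamma_r(S)<t$, the set is indispensable. If $\Gamma_r(S)\ge t$, the others can reach $t-\Lambda\tan^2\frac{\pi}{8r-2}$ without it.

\begin{theorem}[The radius is optimal]\label{thm:radius}
\econ Two countries of one network can have identical surroundings out to any given distance, although one is indispensable for every target and the other is not. Their reachable gaps can differ by asymptotically the whole margin of Theorem~\ref{thm:local}(a).
\formal For every $r\geq1$ there is a network with degrees at most $20$, for which $\Lambda=16$ is allowed, containing countries $x$ and $x'$ with the following properties. Their neighbourhoods of radius $r+2$ are isomorphic, checks included. Their partner graphs are connected. And, as $r\to\infty$,
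\[
c(x)=0,\qquad c(x')\ \ge\ (1-o(1))\frac{\pi^2}{4r^2}=(1-o(1))\,\Lambda\tan^2\frac{\pi}{8r-2}.
\]
\end{theorem}

A rule that sees only $\bar\gamma$ and these neighbourhoods must give $x$ and $x'$ the same interval. So the margin in Theorem~\ref{thm:local}(a) cannot be multiplied by any constant below one.

\section{Bargaining power from local data}

\citet[Theorem~7]{uchiyama2026} studies the protocol of \citet{baronferejohn1989}, with equally likely proposers and stationary equilibria without delay. He shows that, if some country is indispensable, payoffs converge to an equal division among the indispensable countries as the discount factor tends to one.\footnote{On veto players in this protocol, see also \citet{winter1996}.} Integrated over the targets for which it is indispensable, the limit share of country $x$ is
\[
\Phi_x=\int_{c(x)}^{\bar\gamma}\frac{dt}{|\{y:\ c(y)<t\}|}.
\]
Let $\Phi_x^{(r)}$ be the same expression with every $c(y)$ replaced by $c_r(y)$.

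\begin{corollary}[Local bargaining power]\label{cor:bargain}
\econ Above the threshold, partner graphs certify who shares the surplus. In every network, integrated shares can be computed from $\bar\gamma$ and neighbourhood tests, with an error that does not depend on the number of countries.
\formal (a) Let $\bar\gamma>1$ and $0<t\le\bar\gamma$. Country $x$ is indispensable if $\lambda(x)<t(1-1/\bar\gamma)$. It is dispensable if $t<\bar\gamma-1$ and $\lambda(x)\ge t(\bar\gamma-t)/(\bar\gamma-t-1)$.

(b) If $\Lambda$ is allowed for every country, then $|\Phi_x^{(r)}-\Phi_x|\le\Lambda\tan^2\frac{\pi}{8r-2}$ for all $x$.
\end{corollary}

\section{Conclusion}

The power to block coherence is local, but the partner graph is not always enough to measure it. The partner graph suffices when full cooperation yields a gap above one, and this threshold is exact. In general, a margin $\varepsilon$ is guaranteed by a radius of about $(\pi/8)\sqrt{\Lambda/\varepsilon}$, whatever the size of the economy. Two finer questions remain. We have proved the constant in Theorem~\ref{thm:local}(a) optimal only as $r\to\infty$, not at each fixed radius, and we have not shown that the exponent in part (b) is optimal.

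\appendix
\section{Proofs}\label{app:proofs}

\subsection*{The bounds}

\begin{lemma}\label{lem:split}
$C=\Pi\Fs\oplus C_K$ orthogonally, and $\Pi$ is injective on $\Fs$. For $z=\Pi F+w$ with $F\in\Fs$ and $w\in C_K$, the energy under $T'$ is
\begin{equation}\label{eq:split}
\En(z)=\|D_SF+D_Sw\|^2+\|D_Kw\|^2 .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} The space $\Fs$ contains no nonzero gradient, which gives injectivity. Also $\langle\Pi F,w\rangle=\langle F,w\rangle=0$, because the supports are disjoint. If $z\in C$ is orthogonal to $C_K$, its restriction to $G[K]$ is a gradient. Subtracting a gradient of $G$, and then an element of $\Ns$, leaves some $F\in\Fs$, so $z=\Pi F$. Finally, $z$ and $F+w$ have the same residuals, and $D_KF=0$. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:range}.} The case $C_K=\{0\}$ follows from Lemma~\ref{lem:split}.

(a) Taking $w=0$ gives $\Gamma(T')\le\hat\lambda$. Taking $F=0$ and $w$ a minimizer for $\gamma$ gives $\Gamma(T')\le\gamma+\gamma/\mu$.

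Now let $0<t<\rho(\hat\lambda,\gamma,\mu)$. Then $t<\hat\lambda$ and $1-\frac{t}{\mu(\hat\lambda-t)}\ge t/\gamma$. For $0<\sigma<1$ and any vectors $a,b$, Cauchy--Schwarz gives
\[
\|a+b\|^2\ge\sigma\|a\|^2-\frac{\sigma}{1-\sigma}\|b\|^2 .
\]
Apply this in \eqref{eq:split} with $\sigma=t/\hat\lambda$:
\[
\En(z)\ \ge\ t\|\Pi F\|^2+\Big(1-\frac{t}{\mu(\hat\lambda-t)}\Big)\|D_Kw\|^2\ \ge\ t\|\Pi F\|^2+t\|w\|^2=t\|z\|^2 .
\]
Letting $t$ increase to $\rho$ proves the lower bound.

(b) Rewrite \eqref{eq:split} as
\[
\En(z)=\|D_SF+P_SD_Sw\|^2+\big(\|D_Kw\|^2+\|(I-P_S)D_Sw\|^2\big).
\]
If $\tilde\gamma=0$, some $w\ne0$ makes the bracket vanish, and a suitable $F$ cancels the first term. So $\Gamma(T')=0$. If $\tilde\gamma>0$, the proof of (a) applies to this expression unchanged. The comparison with (a) follows from the monotonicity of $\rho$. If $\Gamma(T')>0$, then $\hat\lambda>0$ and $\tilde\gamma>0$, so the lower bound is positive. \hfill$\square$

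\medskip
\noindent\emph{The identity $\nu_x=\hat\lambda_x$.} Let $G-x$ be connected and let $L_x$ be the Laplacian of the partner graph. Let $M'$ be the restriction to the partners of $x$ of the pseudo-inverse $L_{G-x}^+$ of the Laplacian of $G-x$. Uchiyama defines $\nu_x$ as the minimum of
\[
\frac{f^\top(I+M')L_x(I+M')f}{f^\top(I+M')f}
\]
over nonzero zero-sum vectors $f$ on the partners. A cycle orthogonal to $C_K$ is determined by its values $f$ on the links out of $x$, which can be any zero-sum vector. On $G-x$ it equals $d_0\psi$ with $\psi=-L_{G-x}^+f$. Its squared norm is thus $f^\top(I+M')f$. Its residual on a check $xjk$ is $(f-\psi)_j-(f-\psi)_k$, and $f-\psi=(I+M')f$ on the partners. So $\nu_x$ is the minimum of $\En(z)/\|z\|^2$ over the orthogonal complement of $C_K$ in $C$. By Lemma~\ref{lem:split}, this is $\hat\lambda(x)$.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:threshold}.} Let $T'$ contain all triangles inside $K$, and let $\bar D$ list the residuals of all triangles of $G$.

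For $w\in C_K$, \eqref{eq:s} gives $\bar\gamma\|w\|^2\le\|\bar Dw\|^2\le\|D_Kw\|^2+s\|w\|^2$. Hence $\gamma\ge\bar\gamma-s$ and $\mu\ge(\bar\gamma-s)/s$. By Theorem~\ref{thm:range} and monotonicity,
\[
c(S)\ge\rho\big(\lambda,\ \bar\gamma-s,\ (\bar\gamma-s)/s\big).
\]
This also holds if $C_K=\{0\}$, since then $c(S)=\hat\lambda(S)\ge\lambda$. The right side is the smaller root of $(\lambda-t)(\bar\gamma-t)=s\lambda$, which is the lower bound in \eqref{eq:threshold}. It is at least the product of the roots divided by their sum, $\lambda(\bar\gamma-s)/(\lambda+\bar\gamma)$, which gives the simplified lower bound.

For the upper bound, let $\alpha$ be the largest eigenvalue of the compression of $I-\Pi$ to $\Fs$, with unit eigenvector $F$. Then $0\le\alpha<1$. The gradient $h=(I-\Pi)F$ has $\|h\|^2=\alpha$. Its projection onto $\Fs$ is $\alpha F$. It is orthogonal to $\Ns$, because $F$ is and $\Ns$ consists of gradients. Therefore $h=\alpha F+y$, where $y$ is supported inside $K$ and $\|y\|^2=\alpha(1-\alpha)$.

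Since $\bar Dh=0$, we have $\alpha\bar DF=-\bar Dy$. The left side vanishes on triangles inside $K$, so \eqref{eq:s} gives
\[
\alpha^2\bar\gamma(1-\alpha)=\alpha^2\bar\gamma\|\Pi F\|^2\le\alpha^2\|\bar DF\|^2\le s\alpha(1-\alpha).
\]
Thus $\alpha\le s/\bar\gamma$, and $\|\Pi F'\|^2\ge(1-s/\bar\gamma)\|F'\|^2$ for every $F'\in\Fs$. It follows that $c(S)\le\hat\lambda(S)\le\bar\gamma\lambda/(\bar\gamma-s)$. \hfill$\square$

\subsection*{Networks that attain the bounds}

Let $Y$ be a finite set containing $S$, with $|S|=s$ and $|Y\setminus S|\ge2$. For each $y\in Y$ fix a finite union of bounded intervals $I_y\subset[0,\infty)$ of total length $m_y>0$. For each pair fix a number $k_{yy'}$ between $0$ and the length of $I_y\cap I_{y'}$.

For large $N$, take disjoint cliques $P\supseteq Y$ and $Q=\{1,\dots,N^2\}$, with $|P|=N^2$. Link each $y\in Y$ to $Q_y=\{q:q/N\in I_y\}$. Call the triangles $yy'q$, with $y,y'\in Y$ and $q\in Q$, \emph{soft}. Check every triangle that is not soft. For each pair $y,y'$, check $k_{yy'}N+O(1)$ soft triangles, and check all of them if $k_{yy'}$ is maximal.

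For $Z\subseteq Y$ and $u\in\R^Z$, write
\[
W_Z(u)=\sum_{\{y,y'\}\subseteq Z}k_{yy'}(u_y-u_{y'})^2,\qquad |u|^2=\sum_{y\in Z}m_yu_y^2 ,
\]
and call $u$ \emph{balanced} if $\sum_ym_yu_y=0$.

\begin{lemma}\label{lem:limit}
The following hold as $N\to\infty$.

(i) The gap tends to the minimum of $W_Y(u)/|u|^2$ over balanced $u$. The statistic $\gamma$ tends to the same minimum for $Y\setminus S$.

(ii) If the limit of $\gamma$ is positive, $\mu$ tends to the minimum of
\[
W_{Y\setminus S}(u)\Big/\sum_{x\in S,\,y\notin S}k_{xy}u_y^2
\]
over balanced $u\in\R^{Y\setminus S}$, provided that this minimum is finite.

(iii) $\lambda(S)$ tends to the minimum of $W_Y(u)/|u|^2$ over $u$ vanishing off $S$. Moreover $\limsup\hat\lambda(S)\le W_Y(\mathbf 1_S)/\min_{a\in\R}|\mathbf 1_S-a|^2$.
\end{lemma}

\noindent\emph{Proof.} Let $U=U(u)$ equal $u_y$ on the links from $y$ to $Q_y$, and zero inside the cliques. It has residuals only on soft triangles, and
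\[
\|U\|^2=(N+O(1))|u|^2,\qquad \En(U)=NW_Y(u)+O(|u|^2).
\]
A constant $u$ gives a gradient. We use the standard identity for a fully checked clique on $n$ vertices,
\begin{equation}\label{eq:clique}
n\|z\|^2=\En(z)+\|d_0^*z\|^2 .
\end{equation}

\emph{Step 1.} Suppose that $\sum_y|Q_y|u_y=0$. The divergence $d_0^*U$ sums to zero on each clique and has squared norm $O(N^2|u|^2)$. By \eqref{eq:clique}, it is cancelled by a flow inside the cliques of squared norm $O(|u|^2)$. Hence $\|U-\Pi U\|^2=O(\|U\|^2/N)$.

\emph{Step 2.} Let $z$ be any adjustment, with energy $\En$. Subtract a gradient so that its restriction to each clique is a cycle. By \eqref{eq:clique}, these restrictions have total squared norm $O(\En/N^2)$. Let $u_y$ be the mean of $z_{yq}$ over $Q_y$. The checks $yqq'$ give
\[
|Q_y|\sum_{q\in Q_y}(z_{yq}-u_y)^2=\sum_{\{q,q'\}\subseteq Q_y}(z_{yq}-z_{yq'})^2=O(\En).
\]
So, up to a gradient, $z=U(u)+e$ with $\|e\|^2=O(\En/N)$. A link $yq$ lies in $O(1)$ soft triangles. A link $yy'$ lies in $O(N)$ of them, and $e_{yy'}^2=O(\En/N^2)$. Hence $e$ has energy $O(\En/N)$ on the soft triangles. Subtracting a constant from $u$ makes $\sum_y|Q_y|u_y=0$.

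\emph{Step 3.} If $z$ is a cycle of bounded norm and energy, the two steps give $\|z-U\|=o(1)$ and $\En(z)\ge\En(U)-o(1)$. Conversely, for $u$ as in Step 1, $\Pi U$ is a cycle with the energy of $U$ and with $\|\Pi U-U\|=o(\|U\|)$. This proves (i), since $G[K]$ is a network of the same form, with cliques of size $N^2+O(1)$.

For (ii), apply the same two statements in $G[K]$. A cycle $w\in C_K$ with $\|D_Kw\|=1$ has bounded norm, because $\gamma$ is bounded away from zero. Then $\|D_Sw-D_SU\|=o(1)$ by \eqref{eq:s}, and $\|D_SU\|^2=N\sum_{x\in S,\,y\notin S}k_{xy}u_y^2+O(|u|^2)$.

For (iii), note that $\Ns$ consists of the gradients of potentials supported on $S$, since $G[K]$ is connected. Given $F\in\Fs$, subtract an element of $\Ns$ so that the restriction $z_P$ to $P$ has no divergence at $S$. Each other vertex meets at most $s$ links of its support, so $\|d_0^*z_P\|^2\le s\|z_P\|^2$. By \eqref{eq:clique}, $\|z_P\|^2\le\En(F)/(N^2-s)$. Step 2, without the final shift, now gives $F=U(u)+e$ modulo $\Ns$, with $u$ vanishing off $S$ and the same bounds on $e$. As $\|F\|\le\|U\|+\|e\|$, this gives the lower estimate for $\lambda(S)$.

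Conversely, potentials supported on $S$ satisfy $\|d_0\phi\|^2\ge(N^2-s)\|\phi\|^2$. So the projection of $U(u)$ onto $\Ns$ has squared norm $O(|u|^2)=O(\|U\|^2/N)$, which gives the upper estimate. The bound on $\hat\lambda(S)$ follows by testing $U(\mathbf 1_S)$, and applying Step 1 after subtracting a constant. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:sharp}.} (a) Put $\theta=\gamma/\mu\in(0,s]$ and fix $\alpha\in(0,1]$. Let $Y=S\cup Y_1\cup Y_2$ with $|Y_1|=|Y_2|=\ell$ large, and put $a=s\alpha\lambda/(\theta\ell)$. For a large number $M$, take
\[
I_y=[0,1]\ \text{on }S,\qquad I_y=[0,a]\ \text{on }Y_1,\qquad I_y=[0,a\gamma/\ell]\cup[\tfrac12,M]\ \text{on }Y_2 .
\]
For $x\in S$, let $k_{xy}=\theta a/s$ on $Y_1$ and $k_{xy}=(1-\alpha)\lambda/\ell$ on $Y_2$. Let all other $k_{yy'}$ be maximal. These choices are feasible for large $\ell$, and every triangle inside $K$ is checked.

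By symmetry, the forms in Lemma~\ref{lem:limit} split into the vectors that are constant on each of the three classes and the vectors that sum to zero on one class and vanish elsewhere. Zero-sum vectors on $Y_1$ or $Y_2$ have quotient at least $\ell$ in (i) and at least $\ell/s$ in (ii). Those on $S$ have quotient $\lambda+s$. None of them will attain the minima.

On a vector with class values $u_0,u_1,u_2$,
\[
W_Y=s\alpha\lambda(u_0-u_1)^2+s(1-\alpha)\lambda(u_0-u_2)^2+\gamma\ell a(u_1-u_2)^2 .
\]
The three classes have total lengths $s$, $\ell a$ and $\ell M+O(\ell)$. Let $N\to\infty$ and then $M\to\infty$. For a balanced vector with $|u|=1$, both $u_2$ and its contribution to $|u|^2$ tend to zero. In the coordinates $\sqrt s\,u_0$ and $\sqrt{\ell a}\,u_1$, the form $W_Y$ tends to
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\lambda&-\sqrt{\alpha\lambda\theta}\\-\sqrt{\alpha\lambda\theta}&\gamma+\theta\end{pmatrix}.
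\end{equation}
By Lemma~\ref{lem:limit}, $\lambda(S)$ and $\hat\lambda(S)$ tend to $\lambda$. The statistics \eqref{eq:gm} tend to $\gamma$ and to $\gamma\ell a/(s\alpha\lambda)=\mu$. The gap $c(S)$ tends to the smaller eigenvalue of \eqref{eq:matrix}. That eigenvalue is continuous in $\alpha$, equals $\rho(\lambda,\gamma,\mu)$ at $\alpha=1$, and tends to $\min\{\lambda,\gamma+\theta\}$ as $\alpha\to0$. This proves (a).

For (b) and (c) we combine three constructions.

\emph{First,} take $\theta=s$ above. Checking all triangles changes only the coefficients $k_{xy}$ with $x\in S$ and $y\in Y_2$, which become at least $1/2$. The upper left entry of \eqref{eq:matrix}, and the quotient of zero-sum vectors on $S$, become at least $\ell/2$. So $\bar\gamma\to\gamma+s$ if we finally let $\ell\to\infty$. Hence $(\lambda,\gamma+s,c)$ is attainable for
\[
\rho(\lambda,\gamma,\gamma/s)\le c\le\min\{\lambda,\gamma+s\}.
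\]

\emph{Second,} fix $b\ge\lambda$ and take $Y=S\cup Y_1$, with $|Y_1|=\ell$ large. Let $I_y=[0,1]$ on $S$ and $I_y=[0,b/\ell]$ on $Y_1$. Let $k_{xy}=\lambda/\ell$ between the classes, and let the other coefficients be maximal. The balanced class-constant vector has quotient $\lambda(1+s/b)$. Zero-sum vectors have quotient $\lambda+s$ on $S$ and at least $\ell$ on $Y_1$, and these are no smaller. Checking all triangles replaces $\lambda$ by $b$. By Lemma~\ref{lem:limit}, $(\lambda,\ b+s,\ \lambda(1+s/b))$ is attainable.

\emph{Third,} the graphs $G[K]$ in (a) are fully checked networks whose gaps tend to any prescribed $g>0$. Attach one to a vertex outside $S$ by a single link. Cycles and energy split between the two parts, so an attainable vector $(\lambda,g',c)$ yields the attainable vector $(\lambda,\min\{g,g'\},\min\{g,c\})$.

If $g>s$, the first construction with $\gamma=g-s$ covers the range from the lower bound in \eqref{eq:threshold} to $\min\{\lambda,g\}$. The second, with $b\ge\max\{\lambda,g-s\}$ and followed by the third, covers the range from there to $\min\{g,g\lambda/(g-s)\}$. This proves (b).

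If $g\le s$, the first construction with $\gamma\to0$ covers $[0,\min\{\lambda,s\}]$, and the second covers $[\lambda,\lambda+s]$. In both the full gap is at least $s\ge g$, so the third construction gives (c). \hfill$\square$

\subsection*{Locality}

\noindent\emph{Proof of Theorem~\ref{thm:local}.} The upper bounds on $c$ are immediate. If $c=\bar\gamma$, there is nothing more to prove, so assume $c<\bar\gamma$.

Let $H$ and $\bar H$ be the operators $\sum_\tau b_\tau b_\tau^\top$ on $C$, summed over the checks that define $c(S)$ and over all triangles, respectively. Give the link $ij$ the \emph{level} $\operatorname{dist}(i,S)+\operatorname{dist}(j,S)$, and let $C_j$ be the space of cycles supported on levels at most $j+1$. Two links of a triangle differ in level by at most one, so $\bar HC_j\subseteq C_{j+1}$. Every unchecked triangle meets $S$, so $\bar H-H$ maps $C$ into $C_1$. Put $k=2r-1$. Then $C_k$ is the space of cycles on $B_r$, and the cycles in $C_{k+1}$ are supported on $B_{r+1}$.

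Let $z$ be a unit vector with $Hz=cz$. Put $J=\bar H-cI\succeq(\bar\gamma-c)I$ and $f=Jz$. Then $f=(\bar H-H)z$ is a nonzero element of $C_1$. For $u\in C_k$,
\begin{align}
(\Gamma_r(S)-c)\|u\|^2&\le u^\top(H-cI)u=(u-z)^\top(H-cI)(u-z)\notag\\
&\le(u-z)^\top J(u-z)=u^\top Ju-2u^\top f+f^\top J^{-1}f .\label{eq:key}
\end{align}

We next eliminate the distant part of the network. Let $P_0$ be the orthogonal projection onto $C_{k+1}$, and let $\tilde J=(P_0J^{-1}P_0)^{-1}$ on $C_{k+1}$. This is the Schur complement of $J$, so $v^\top\tilde Jv=\min\{v'^\top Jv':v'\in C,\ P_0v'=v\}$. Its spectrum therefore lies in $[\bar\gamma-c,\Omega]$, where $\Omega=\Lambda-c$. For $u\in C_k$ we have $Ju\in C_{k+1}$, and hence $\tilde Ju=Ju$. Also $f^\top\tilde J^{-1}f=f^\top J^{-1}f$.

Let $\omega\neq0$ be the spectral measure of $f$ for $\tilde J$. If $p$ is a polynomial of degree at most $k-1$, then $u=p(\tilde J)f$ lies in $C_k$, and \eqref{eq:key} becomes
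\begin{equation}\label{eq:poly}
(\Gamma_r(S)-c)\int p(v)^2\,d\omega(v)\ \le\ \int\Big(vp(v)^2-2p(v)+\frac1v\Big)\,d\omega(v).
\end{equation}

(a) Put $\varepsilon=\Omega\sin^2\frac{\pi}{4k+2}$, and suppose that $c_r-c>\varepsilon$. Then $\Gamma_r(S)-c>\varepsilon$, and $\omega$ is supported in $(\varepsilon,\Omega]$. Define a polynomial $R$ of degree $k$ by
\[
R(\Omega\sin^2\vartheta)=\sqrt{\varepsilon/\Omega}\ \frac{\sin\big((2k+1)\vartheta\big)}{\sin\vartheta}.
\]
It satisfies $R(\varepsilon)=1$ and $vR(v)^2\le\varepsilon$ on $[0,\Omega]$. So $p(v)=(1-R(v))/(v-\varepsilon)$ is a polynomial of degree $k-1$, and on the support of $\omega$,
\[
(v-\varepsilon)p(v)^2-2p(v)+\frac1v=\frac{vR(v)^2-\varepsilon}{v(v-\varepsilon)}\le0 .
\]
In particular $p$ does not vanish there. The right side of \eqref{eq:poly} is thus at most $\varepsilon\int p^2d\omega$, which gives $\Gamma_r(S)-c\le\varepsilon$, a contradiction. Hence $c_r-c\le(\Lambda-c)\sin^2\frac{\pi}{8r-2}$. Writing $\Lambda-c=(\Lambda-c_r)+(c_r-c)$ gives (a).

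(b) The measure $\omega$ is supported in $[\Delta,\Lambda]$. By continuity we may assume $\Delta<\Lambda$. With $\mathsf T_k$ the Chebyshev polynomial of the first kind, put
\[
R(v)=\eta\,\mathsf T_k\Big(\frac{\Lambda+\Delta-2v}{\Lambda-\Delta}\Big),\qquad \frac1\eta=\mathsf T_k\Big(\frac{\Lambda+\Delta}{\Lambda-\Delta}\Big)\ge\cosh\big(2k\sqrt{\Delta/\Lambda}\,\big).
\]
Then $R(0)=1$ and $|R|\le\eta<1$ on $[\Delta,\Lambda]$. For $p(v)=(1-R(v))/v$, the right integrand in \eqref{eq:poly} equals $R(v)^2/v\le\Lambda\eta^2/v^2$, while $p(v)^2\ge(1-\eta)^2/v^2$. Hence $\Gamma_r(S)-c\le\Lambda(1/\eta-1)^{-2}$. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:radius}.} \emph{The network.} Let $L=r+3$. A \emph{tube} has vertices $(j,i,a)$, with $1\le j\le L$ and $i,a\in\Z_4$. Fixing $j$ gives a \emph{layer}, and fixing $(j,i)$ gives a \emph{group}. The links are of two kinds:
\begin{itemize}
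\item \emph{horizontal} links from $(j,i,a)$ to $(j,i+1,a')$, for $a'-a\in\{0,1\}$;
\item \emph{diagonal} links from $(j,i,a)$ to $(j+1,i,a')$ and to $(j+1,i+1,a')$, for all $a,a'$.
\end{itemize}
Consecutive groups of a layer induce an $8$-cycle, and a layer has $32$ horizontal links. Two consecutive layers form a \emph{band}, which has $128$ diagonal links and $256$ triangles. Each triangle has one horizontal and two diagonal links. All these triangles are checked.

A \emph{cone} is a further vertex linked to the whole of an end layer. It is \emph{full} if its $32$ triangles are checked. It is \emph{partial} if the $8$ triangles over the links from $i=0$ to $i=1$ are left unchecked. Its partner graph is connected in both cases.

Take two tubes. The first has a partial cone $x$ on layer $1$. The second has a partial cone $x'$ on layer $1$ and a full cone on layer $L$. Join their last layers by a single link. Degrees are at most $20$, and the neighbourhoods of radius $r+2$ of $x$ and $x'$ are isomorphic. A horizontal link lies in at most $8$ triangles and any other link in at most $4$. The Gram matrix of the vectors $b_\tau$ therefore has absolute row sums at most $16$, so $\Lambda=16$ is allowed.

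\emph{Country $x$.} On a tube, let $h$ equal $1$ on horizontal links, $-\frac12$ on diagonal links that keep $i$, and $\frac12$ on those that increase it. It has no residuals. On the first tube, extend it by giving the link from $x$ to $(1,i,a)$ the value $i\in\{1,2,3,4\}$. Extend it by zero to the rest of the network. It passes every check available without $x$, and it sums to $4$ around a horizontal cycle, so it is not a gradient. Thus $c(x)=0$.

\emph{Country $x'$.} Without $x'$, the cone at $x$ becomes full. The gap is the smaller of the gaps of the two parts. It therefore suffices to treat a tube with a full cone at one end and either a partial cone or none at the other. Let $z$ be a cycle of such a network, with energy $\En$, and let $a_j$ be its mean on the horizontal links of layer $j$.

In a band, each diagonal link lies in two triangles based on each layer. Orient the triangles based on layer $j$ along their horizontal link, and those based on layer $j+1$ against it. The diagonal links then cancel, and the $256$ residuals sum to $128(a_j-a_{j+1})$. By Cauchy--Schwarz,
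\[
64\sum_j(a_j-a_{j+1})^2\le\En .
\]
The residuals of the full cone sum to $32a_{\rm end}$, where $a_{\rm end}$ is the mean on its layer. So $a_{\rm end}^2\le\En/32$, and every $a_j^2$ is $O(L\En)$. The Laplacian of a path on $L$ vertices with one end held at zero has least eigenvalue $4\sin^2\frac{\pi}{4L-2}$. Applying this to $a_j-a_{\rm end}$ gives
\begin{equation}\label{eq:path}
8\Big(\sum_ja_j^2\Big)^{1/2}\le\Big(\frac{2L}{\pi}+O(\sqrt L)\Big)\sqrt\En .
\end{equation}

Let $\hat z$ equal $a_jh$ on layer $j$ and on the diagonal links leaving it, and zero on the links of the cones. Then $\|\hat z\|^2\le64\sum_ja_j^2$. Its only residuals are the differences $a_{j+1}-a_j$ and the two end values. So $y=z-\hat z$ has energy $O(L\En)$ and mean zero on every layer. We claim that $y$ lies within distance $O(\sqrt{\En(y)})$ of a gradient, with a constant independent of $L$.

First consider one band, and an adjustment $y'$ on it with no residuals and with mean zero on its layers. Two vertices $v,v'$ of the same group have the same neighbours $u$ in the other layer, and these induce a connected graph. So $y'_{uv}-y'_{uv'}$ does not depend on $u$. Subtracting gradients of potentials supported first on one layer and then on the other, we can make the diagonal values depend only on the groups. The horizontal values then do too. The result is an adjustment without residuals on the triangulated annulus with one vertex per group. It sums to zero around a boundary circle, so it is a gradient. The conclusion persists when a cone with a connected partner graph is attached to the band.

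There are finitely many types of band, counting attached cones. By finite dimensionality, each band $j$ therefore carries a potential $\phi_j$ with $\|y-d_0\phi_j\|^2=O(\En_j)$ on it, where $\En_j$ is the energy of $y$ on the band and its cone, if any. Layers are connected, so on their common layer $\phi_j-\phi_{j-1}$ is within $O(\sqrt{\En_{j-1}+\En_j})$ of a constant. Adjust the additive constants one after another to make these constants zero. Now use $\phi_j$ on layer $j$, and the potential of the end band on layer $L$ and on each cone vertex. The resulting potential $\phi$ satisfies $\|y-d_0\phi\|^2=O(\En(y))$, which proves the claim.

Since $z$ is orthogonal to gradients, the claim and \eqref{eq:path} give
\[
\|z\|\le\|\hat z\|+\|y-d_0\phi\|\le\Big(\frac{2L}{\pi}+O(\sqrt L)\Big)\sqrt\En .
\]
Hence $c(x')\ge(1-o(1))\pi^2/(4L^2)$. \hfill$\square$

\medskip
\noindent\emph{Proof of Corollary~\ref{cor:bargain}.} (a) If $\lambda(x)=\infty$, then $c(x)=\bar\gamma$. Otherwise apply \eqref{eq:threshold} with $s=1$. The first condition puts the upper bound below $t$. The second gives $\lambda(x)>t$ and $(\lambda(x)-t)(\bar\gamma-t)\ge\lambda(x)$, so the lower bound is at least $t$.

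(b) We use the random-order formula for airport games \citep{littlechild1973}. In a uniformly random order, each member of $\{y:c(y)<t\}$ is equally likely to be the first of that set. Integrating over $t$ gives
\[
\Phi_x=\mathbb E\Big(\min\Big\{\bar\gamma,\ \min_{y\text{ before }x}c(y)\Big\}-c(x)\Big)^+ ,
\]
and likewise for $\Phi_x^{(r)}$. By Theorem~\ref{thm:local}(a), replacing $c$ by $c_r$ raises each of the two terms by an amount between $0$ and $\Lambda\tan^2\frac{\pi}{8r-2}$. Their difference changes by at most that amount. \hfill$\square$

\end{document}
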